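\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Construction of Space-Periodic Solitons]{A Short Construction of Space-Periodic Solitons and Ricci Flat Manifolds of Infinite Topological Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khuri, Reiris, Weinstein, and Yamada showed that in every spacetime dimension greater than four there is a simply connected, space-periodic, asymptotically Kasner static vacuum soliton of infinite topological type. We give a short and self-contained proof of this theorem. The time slice is covered by a chain of charts, one for each corner of the rod diagram. A single identity in such a chart gives regularity at the corner and along both adjacent rods, and the same cover computes the relevant homology group. The rod lengths may be arbitrary. We also recover the fact that the time slices are complete Ricci flat manifolds of generic holonomy.
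\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Weyl \cite{Weyl} reduced the static axisymmetric vacuum equations to the Laplace equation on $\R^3$ and one quadrature, and Emparan and Reall \cite{ER} carried this reduction to higher dimensions. Local solutions are therefore plentiful, and the problem is to make them smooth on the axis. Myers \cite{Myers} and Korotkin--Nicolai \cite{KN} achieved this for a periodic array of black holes. Khuri, Weinstein, and Yamada \cite{KWY} found 5-dimensional analogues, including one without horizons, and with Reiris \cite{KRWY} they produced such solitons in all higher dimensions. The time slices are complete Ricci flat manifolds of infinite topological type. Unlike the earlier hyper-K\"ahler examples of Anderson--Kronheimer--LeBrun \cite{AKL} and Goto \cite{Goto}, they have generic holonomy.

The proof in \cite{KRWY} draws on several sources. The potentials are renormalized series, whose asymptotics come from a Bessel expansion as in \cite{KWY}. Further arguments show that the lapse is constant and, by parity, that the conformal factor is periodic. Constancy of the cone angle along a rod is quoted from \cite{Harmark}. Smoothness on the rods rests on a removable singularity lemma and on the analysis in \cite[Section 5.1]{KWY}, and the corners are treated by analogy. Simple connectivity is quoted from \cite{KKRW}. The Betti number is found by integrating closed forms built from an auxiliary metric, and the holonomy by computing the whole curvature tensor.

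Our aim is a proof that needs none of these steps. The main idea is to work only at the corners. The square root coordinate at a corner is valid up to the two neighboring corners, so these charts cover the manifold. In such a chart the equation for the conformal factor becomes the identity \eqref{key}, which has no singular term. Analyticity and the constancy of both cone angles can be read off from it, and the rods need no treatment of their own. The charts retract to $T^{n-2}$ and their overlaps to $T^{n-1}$, so the homology in degree $n$ follows from one Mayer--Vietoris sequence. At the other end, we integrate the conformal factor inward from infinity, which makes it periodic by definition. The holonomy is read off from the Kasner model.

For equal rod lengths the metrics are, up to scale, those of \cite{KRWY}. The ansatz, the complex form of the field equations, and the removal of cone angles by additive constants come from \cite{ER,KWY,KRWY}. The corner coordinates are standard, and viewing a Weyl solution locally as a model plus regular harmonic functions goes back to Geroch and Hartle \cite{GH}. Two recent preprints contain closely related treatments of the case $n=2$. Firester \cite[(4.4)]{Firester} writes the potential in the mean-zero form \eqref{potential} used below. He obtains its decay from the periodic Green's function, and regularity by comparison with the Schwarzschild metric. In \cite[Section 3]{Pinching} smoothness on the axis and at the corners is checked directly for two equal rods, by splitting off the singular term as in \eqref{split}. Both obtain periodicity from parity. No result of these papers is assumed here.

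\section{Background and Setup}\label{sec2}

\subsection{The field equations}

Let $n\geq2$, let $\mathcal H=\{(\rho,z)\mid\rho>0\}$, and let $\phi_1,\dots,\phi_n$ be $2\pi$-periodic coordinates on $T^n$. A function of $(\rho,z)$ is called \textit{harmonic} if it is harmonic as an axisymmetric function on $\R^3$. We write
\[
f'=f_z-if_\rho ,\qquad i=\sqrt{-1}.
\]
Given functions $\alpha,u_1,\dots,u_n$ on $\mathcal H$ and constants $c_1,\dots,c_n$, consider on $\mathcal H\times T^n$ the metric
\begin{equation}\label{metric}
g=e^{2\alpha}(d\rho^2+dz^2)+\sum_{j=1}^n e^{2(u_j+c_j)}d\phi_j^2 .
\end{equation}
(Our $u_j$ are half those of \cite{KRWY}.) The classical reduction \cite{Weyl,ER} states that $g$ is Ricci flat if the $u_j$ are harmonic and
\begin{equation}\label{weyl}
\sum_j u_j=\log\rho,\qquad\qquad \alpha'=-i\rho\sum_{j<l}u_j'u_l' .
\end{equation}

We recall the verification. Let $\bar g=e^{2\alpha}(d\rho^2+dz^2)$, with Gauss curvature $K$, and let $f_j=e^{u_j+c_j}$. With derivatives taken with respect to $\bar g$, the warped product formulas give
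\[
\operatorname{Ric}=K\bar g-\sum_j f_j^{-1}\nabla^2f_j-\sum_j\rho^{-1}\operatorname{div}(\rho\nabla u_j)\,f_j^2\,d\phi_j^2 .
\]
The last sum vanishes by harmonicity. The trace-free part of the first sum is represented by
\[
\sum_j f_j^{-1}(f_j''-2\alpha'f_j')=-2\sum_{j<l}u_j'u_l'+\frac{2i}{\rho}\alpha'=0,
\]
where we used $\sum u_j'=-i/\rho$ and $\sum u_j''=-(\sum u_j')^2$. Hence $\operatorname{Ric}=\psi\bar g$ for a function $\psi$. The contracted Bianchi identity now reads $\rho^{-1}d(\rho\psi)=d\psi$, so $\psi=0$.

The equation for $\alpha$ may be written $d\alpha=\omega$, where
\begin{equation}\label{omega}
\omega=\Re\Big(-i\rho\sum_{j<l}u_j'u_l'\,(dz+i\,d\rho)\Big).
\end{equation}
This form is closed, because for harmonic $u$ and $v$ the function $(\partial_z+i\partial_\rho)(-i\rho u'v')=u'v'+i(u_\rho v'+v_\rho u')$ is real.

\subsection{The manifold and its charts}\label{charts}

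Fix $\ell_1,\dots,\ell_n>0$ with $\sum\ell_j=1$, and read the indices of $\ell_j$, $u_j$, $\phi_j$ modulo $n$. Divide the $z$-axis into \textit{rods} $\Gamma_k=[a_{k-1},a_k]$ of length $\ell_k$, $k\in\Z$. The points $a_k$ are the \textit{corners}. Let $M^{n+2}$ be the quotient of $\overline{\mathcal H}\times T^n$ in which the $\phi_k$-circle is collapsed over each point of $\Gamma_k$. This is what it means for the \textit{rod structure} to have period $\e_1,\dots,\e_n$.

Put $r_s=\sqrt{\rho^2+(z-s)^2}$. At the corner $a_k$ define $\zeta=x+iy$, with $x,y\geq0$, by $z-a_k+i\rho=\zeta^2/2$. Thus
\begin{equation}\label{xy}
\rho=xy,\qquad z-a_k=\tfrac12(x^2-y^2),\qquad x^2=r_{a_k}+(z-a_k),\qquad y^2=r_{a_k}-(z-a_k).
\end{equation}
The functions $w_1=xe^{i\phi_k}$, $w_2=ye^{i\phi_{k+1}}$ and the remaining angles identify
\begin{equation}\label{chart}
U_k:=\{a_{k-1}<z<a_{k+1}\}\cong\Omega_k\times T^{n-2},\qquad
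\Omega_k=\{w\in\C^2\mid -2\ell_k<|w_1|^2-|w_2|^2<2\ell_{k+1}\}.
\end{equation}
These open sets cover $M^{n+2}$, and only consecutive ones meet. The functions $z$, $\rho e^{i\phi_k}$ and the remaining angles identify
\begin{equation}\label{overlap}
U_{k-1}\cap U_k\cong(a_{k-1},a_k)\times\C\times T^{n-1}.
\end{equation}
On this overlap $w_2\neq0$ and $\rho e^{i\phi_k}=w_1|w_2|$. By \eqref{xy}, the coordinates \eqref{overlap} are therefore related to those of $U_k$ by an analytic diffeomorphism, and symmetrically to those of $U_{k-1}$. So $M^{n+2}$ is a real analytic manifold with an effective $T^n$-action.

\section{Statement of Results}\label{sec3}

We follow the terminology of \cite{KRWY}. A \textit{soliton} is a non-flat, globally static, geodesically complete spacetime. It is \textit{$n$-axisymmetric} if $T^n$ acts effectively by isometries, and \textit{space-periodic} if a translation in $z$ is an isometry. The metrics $g$ and $-dt^2+g$ are \textit{asymptotically Kasner} if, as $\rho\to\infty$, the metric $g$ is asymptotic to
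\begin{equation}\label{kasner}
g_K=q\,d\tau^2+q_0\tau^{2p_0}dz^2+\sum_{j=1}^nq_j\tau^{2p_j}d\phi_j^2,
\qquad\qquad \sum_{j=0}^np_j=\sum_{j=0}^np_j^2=1,
\end{equation}
where $q,q_0,\dots,q_n$ are positive constants. Set
\begin{equation}\label{exponents}
\sigma=\sum_{j<l}\ell_j\ell_l=\frac12\Big(1-\sum_j\ell_j^2\Big)\in\big(0,\tfrac12\big),
\qquad p_0=\frac{-\sigma}{1-\sigma},\qquad p_j=\frac{\ell_j}{1-\sigma}\quad(1\leq j\leq n).
\end{equation}

\begin{theorem}\label{thm1}
For every $n\geq2$ and every choice of $\ell_1,\dots,\ell_n$, there is a real analytic metric $g$ on $M^{n+2}$ such that $(\R\times M^{n+2},-dt^2+g)$ is an $n$-axisymmetric static vacuum soliton with rod structure of period $\e_1,\dots,\e_n$. It is space-periodic, and asymptotically Kasner with exponents \eqref{exponents}. It is simply connected and
\[
H_n(\R\times M^{n+2};\Z)\cong\bigoplus_{k\in\Z}\Z ,
\]
so that its $n$th Betti number is infinite.
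\end{theorem}

The case $\ell_j=1/n$ gives the main theorem \cite[Theorem 1]{KRWY}. Some extensions to unequal lengths are indicated in \cite[Remark 1]{KRWY}; in the argument below the lengths play no role. We also obtain the Riemannian conclusions of \cite[Theorems 4 and 5]{KRWY} for these solitons.

\begin{theorem}\label{thm2}
The time slice $(M^{n+2},g)$ is a complete, simply connected, asymptotically Kasner, Ricci flat manifold with a cohomogeneity-two torus action and $b_n(M^{n+2})=\infty$. Its holonomy group is $SO(n+2)$.
\end{theorem}

\section{Soliton Existence}\label{sec4}

Call a function on $\mathcal H$ \textit{exponentially small} if, for some $\delta>0$, it and each of its derivatives are $O(e^{-\delta\rho})$ as $\rho\to\infty$, uniformly in $z$.

\subsection{The metric away from the axis}\label{4.1}

Let $\chi_j$ be the indicator function of the union of the rods $\Gamma_k$ with $k\equiv j$ mod $n$. It has period $1$ and mean $\ell_j$. Define
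\begin{equation}\label{potential}
u_j=\ell_j\log\rho+v_j,\qquad\qquad v_j=-\frac12\int_{-\infty}^{\infty}\frac{\chi_j(s)-\ell_j}{r_s}\,ds .
\end{equation}
Let $F_0=\chi_j-\ell_j$, and let $F_{N+1}$ be the periodic primitive of $F_N$ with mean zero. Since $F_{N+1}$ vanishes somewhere in each period, induction gives $|F_N|\leq1$. Integration by parts shows that the improper integral in \eqref{potential} exists and that
\[
v_j=\frac{(-1)^{N+1}}{2}\int_{-\infty}^\infty F_N(s)\,\partial_s^N\big(r_s^{-1}\big)\,ds,\qquad N\geq1 .
\]
The Legendre polynomials are bounded by $1$ on $[-1,1]$, so their generating function gives
\[
\big|\partial_s^N(r_s^{-1})\big|\leq N!\,r_s^{-N-1}\leq N^N\rho^{1-N}r_s^{-2}.
\]
Thus the last integral converges locally uniformly, and $v_j$ is harmonic on $\mathcal H$. Since $\int r_s^{-2}ds=\pi/\rho$, we also have $|v_j|\leq\frac\pi2(N/\rho)^N$. Taking $N=\lfloor\rho/e\rfloor$ and using the interior derivative estimates for harmonic functions, we find that $v_j$ is exponentially small. It is clear from \eqref{potential} that $u_j$ has period $1$ in $z$. Moreover $\sum u_j=\log\rho$, because the densities $\chi_j-\ell_j$ sum to zero almost everywhere.

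Substituting \eqref{potential} into \eqref{omega} gives $\omega=-\sigma\,d\rho/\rho+A\,d\rho+B\,dz$, where $A$ and $B$ are periodic and exponentially small. Define
\begin{equation}\label{alpha}
\alpha=-\sigma\log\rho-\int_\rho^\infty A(s,z)\,ds .
\end{equation}
As $\omega$ is closed, $A_z=B_\rho$, and hence $d\alpha=\omega$. By its definition $\alpha$ has period $1$ in $z$, and $\alpha+\sigma\log\rho$ is exponentially small. So for any constants $c_j$, the metric \eqref{metric} is periodic and Ricci flat on $\mathcal H\times T^n$.

\subsection{The identity at a corner}\label{4.2}

Fix a chart $U_k$. After relabeling cyclically and translating in $z$, we may assume that $k=1$ and $a_1=0$. By \eqref{xy},
\[
-\frac12\int_{a_0}^0\frac{ds}{r_s}=\log x-\frac12\log(r_{a_0}+z-a_0),\qquad
-\frac12\int_0^{a_2}\frac{ds}{r_s}=\log y-\frac12\log(r_{a_2}+a_2-z).
\]
The last term in each formula is analytic on the whole slab $\{a_0<z<a_2\}\subset\R^3$, axis included. So is the contribution to $v_j$ from $s\notin[a_0,a_2]$, which is harmonic there by one integration by parts as above. Up to a function analytic on the slab, $v_j$ therefore equals $(\delta_{j1}-\ell_j)\log x+(\delta_{j2}-\ell_j)\log y$. Since $\rho=xy$, we obtain
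\begin{equation}\label{split}
u_1=\log x+h_1,\qquad u_2=\log y+h_2,\qquad u_j=h_j\quad(j\geq3),\qquad \sum_jh_j=0,
\end{equation}
with each $h_j$ analytic and axisymmetric on the slab. Restricting to a plane through the axis, we regard $h_j$ as an analytic function of $(\rho,z)\in\R\times(a_0,a_2)$ which is even in $\rho$. Through $z+i\rho=\zeta^2/2$, both $h_j$ and $h_j'$ become analytic functions on the star-shaped domain
\[
D=\{\zeta=x+iy\in\C\mid -2\ell_1<x^2-y^2<2\ell_2\},
\]
in which $x$ and $y$ may have either sign. There $h_j$ is even in $x$ and in $y$.

For $x,y>0$ put $\lambda=\alpha+\log|\zeta|$, so that $e^{2\alpha}(d\rho^2+dz^2)=e^{2\lambda}(dx^2+dy^2)$. The chain rule reads $f_x-if_y=\zeta f'$. Hence $(\log x)'=1/(x\zeta)$ and $(\log y)'=-i/(y\zeta)$, and \eqref{split} gives
\[
\sum_{j<l}u_j'u_l'=-\frac{i}{\rho\zeta^2}-\frac{h_1'}{x\zeta}+\frac{ih_2'}{y\zeta}+\sum_{j<l}h_j'h_l' .
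\]
By \eqref{weyl}, multiplying this by $-i\rho\zeta$ yields $\alpha_x-i\alpha_y$. The first term becomes $-1/\zeta$, which cancels against $(\partial_x-i\partial_y)\log|\zeta|=1/\zeta$. We arrive at
\begin{equation}\label{key}
\boxed{\ \lambda_x-i\lambda_y=iy\,h_1'+x\,h_2'-ixy\,\zeta\sum_{j<l}h_j'h_l' .\ }
\end{equation}

This identity has two consequences. First, its right side $G$ is real analytic on all of $D$. The form $\Re(G\,d\zeta)$ equals $d\lambda$ on a quadrant, so by analyticity it is closed on $D$. Thus \textit{$\lambda$ extends analytically to $D$}. Since $G(\bar\zeta)=\overline{G(\zeta)}$ and $G(-\zeta)=-G(\zeta)$, the form is invariant under reflection in either coordinate axis. These reflections fix the origin, so \textit{$\lambda$ is even in $x$ and in $y$}.

Second, $G=\zeta h_1'$ where $x=0$, and $G=\zeta h_2'$ where $y=0$. By the chain rule, \textit{$\lambda-h_1$ is constant on $\{x=0\}$ and $\lambda-h_2$ is constant on $\{y=0\}$}.

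\subsection{Regularity}\label{4.3}

The two constants just found can be described without reference to the chart. Indeed,
\[
\alpha+\log\rho-u_1=\lambda-h_1+\log\frac{y}{|\zeta|},\qquad\qquad
\alpha+\log\rho-u_2=\lambda-h_2+\log\frac{x}{|\zeta|},
\]
so they are $c_1$ and $c_2$, where
\begin{equation}\label{constants}
c_k:=\lim_{\rho\to0}\,(\alpha+\log\rho-u_k)\quad\text{on the interior of }\Gamma_k .
\end{equation}
Periodicity gives $c_{k+n}=c_k$. We use these $n$ numbers as the constants in \eqref{metric}. In the chart under consideration, which was arbitrary, the metric is then
\begin{equation}\label{cartesian}
g=e^{2\lambda}\big(|dw_1|^2+|dw_2|^2\big)+E_1\,(x^2d\phi_1)^2+E_2\,(y^2d\phi_2)^2+\sum_{j\geq3}e^{2(h_j+c_j)}d\phi_j^2,
\end{equation}
where $x^2d\phi_1=\Im(\bar w_1dw_1)$, $y^2d\phi_2=\Im(\bar w_2dw_2)$, and
\[
E_1=\frac{e^{2(h_1+c_1)}-e^{2\lambda}}{x^2},\qquad\qquad E_2=\frac{e^{2(h_2+c_2)}-e^{2\lambda}}{y^2}.
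\]
The numerator of $E_1$ is analytic, even in $x$, and zero on $\{x=0\}$, so it is divisible by $x^2$. The same holds for $E_2$ and $y^2$. Thus $\lambda$, $h_j$, $E_1$, $E_2$ are all analytic on $D$ and even in each variable. The Taylor series of such a function involves $x$ only through $x^2=|w_1|^2$ at points where $x=0$, and $y$ only through $y^2=|w_2|^2$ at points where $y=0$. It is therefore a real analytic function of $(w_1,w_2)\in\Omega_1$.

Hence \eqref{cartesian} is analytic on the whole chart. It is positive definite, since its eigenvalues in these coordinates are $e^{2\lambda}$ and the $e^{2(h_j+c_j)}$. As $\mathcal H\times T^n$ is dense, the extensions to the various charts agree. They define an analytic Ricci flat metric on $M^{n+2}$ which is invariant under $T^n$ and under $z\mapsto z+1$.

\section{Soliton Topology and Asymptotics}\label{sec5}

\subsection{Topology}

In each chart the set $\{\rho=0\}$ is the union of the codimension-two submanifolds $\{w_1=0\}$ and $\{w_2=0\}$. Every loop can therefore be pushed into $\mathcal H\times T^n$, and $\pi_1(M^{n+2})$ is generated by the $n$ coordinate circles. The $j$th circle shrinks to a point over $\Gamma_j$, so $M^{n+2}$ is simply connected.

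Let $V$ be the union of the $U_k$ with $k$ even, and $W$ the union of those with $k$ odd. Since $\Omega_k$ is star-shaped, \eqref{chart} shows that each component of $V$ and of $W$ is homotopy equivalent to $T^{n-2}$. So $V$ and $W$ have no homology in degrees $n-1$ and $n$. The Mayer--Vietoris sequence and \eqref{overlap} then give
\[
H_n(M^{n+2};\Z)\cong H_{n-1}(V\cap W;\Z)\cong\bigoplus_{k\in\Z}H_{n-1}(T^{n-1};\Z)\cong\bigoplus_{k\in\Z}\Z .
\]

\subsection{Asymptotics and completeness}\label{5.2}

By Section \ref{4.1}, each coefficient of $g$ agrees with the corresponding coefficient of
\begin{equation}\label{model}
g_K=\rho^{-2\sigma}(d\rho^2+dz^2)+\sum_je^{2c_j}\rho^{2\ell_j}d\phi_j^2
\end{equation}
up to an exponentially small error. The substitution $\tau=\rho^{1-\sigma}$ puts $g_K$ in the form \eqref{kasner}, with $q=(1-\sigma)^{-2}$ and exponents \eqref{exponents}. The Kasner conditions follow from $\sum\ell_j=1$ and $\sum\ell_j^2=1-2\sigma$. If the rods have equal length, then translation by $1/n$ permutes the $u_j$ cyclically and preserves $\alpha$, so all the $c_j$ agree. Rescaling $\tau$ and $z$ then makes $q_0=\dots=q_n=1$, which is the normalization used in \cite{KRWY}.

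By \eqref{alpha}, $|d\tau|_g=(1-\sigma)\rho^{-\sigma}e^{-\alpha}$ is bounded on $\{\rho\geq1\}$. A Cauchy sequence therefore stays in some set $\{\rho\leq R\}$. This set is a union of isometric translates of one compact set, so there is an $\varepsilon>0$ such that every closed $\varepsilon$-ball centered in it is compact. Hence the sequence converges, and $g$ is complete. The product $-dt^2+g$ is thus static, vacuum, and geodesically complete. This proves Theorem \ref{thm1}, apart from non-flatness, which is contained in the next section.

\section{Riemannian Einstein Metrics and Holonomy}\label{sec6}

Only the holonomy statement of Theorem \ref{thm2} remains. For any metric $ds^2+\sum_jf_j(s)^2dx_j^2$, the coordinate 2-planes diagonalize the curvature operator, with eigenvalues $-\ddot f_j/f_j$ and $-\dot f_j\dot f_l/(f_jf_l)$. For $g_K$ these are
\[
\frac{p_j(1-p_j)}{q\tau^2}\quad(0\leq j\leq n),\qquad\qquad -\frac{p_jp_l}{q\tau^2}\quad(0\leq j<l\leq n).
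\]
No $p_j$ is $0$, by \eqref{exponents}, and hence none is $1$, since $\sum p_j^2=1$. Every eigenvalue is thus a nonzero multiple of $\tau^{-2}$.

The coefficients of \eqref{model} are multiples of powers of $\rho$, and $g-g_K$ is exponentially small. So in the normalized coordinate frames, the curvature operators of $g$ and $g_K$ differ by an exponentially small matrix. It follows that the curvature operator of $g$ is invertible at any point where $\rho$ is large. In particular $g$ is not flat, and at such a point the endomorphisms $R(X,Y)$ span $\mathfrak{so}(n+2)$. These endomorphisms always belong to the holonomy algebra \cite[Chapter 10]{Besse}. As $M^{n+2}$ is simply connected, its holonomy group is $SO(n+2)$. Theorems \ref{thm1} and \ref{thm2} are proved.

\begin{remark}
The periods $\e_1,\e_2,\e_1,\e_3$ and $\e_1,\e_2,\e_1,\e_3,\e_4$ with rods of equal length, which appear in \cite[Theorem 2]{KRWY}, can be handled in the same way. Let $\chi_j$ be the indicator function of all the $\e_j$-rods, and let $\ell_j$ be its mean. Sections \ref{sec4}, \ref{5.2} and \ref{sec6} apply as soon as the two $\e_1$-rods in a period have the same constant \eqref{constants}. Reflection in the midpoint of an $\e_2$-rod exchanges these two rods, fixes $u_1$, and permutes the other potentials. It therefore preserves \eqref{alpha}, and the two constants agree.

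For all of these rod structures, the translations $z\mapsto z+m$, $m\in\Z$, act freely and properly and preserve orientation. The quotients by their subgroups are again complete, Ricci flat, and asymptotically Kasner, with holonomy $SO(n+2)$. The description of the quotients in terms of connected sums, and the Wick rotation to black hole solutions, are separate results of \cite{KRWY} which we do not revisit.
\end{remark}

\end{document}
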